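# Third-Order Transitions on Finite Two-Dimensional Ising Lattices: Rigorous Convergence and Exact Finite-Size Shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Microcanonical inflection-point analysis of the two-dimensional Ising model has given numerical evidence for two third-order transitions that flank the critical point. We derive an asymptotic formula for the finite differences of every order of the exact entropy of the $L\times L$ torus. It holds uniformly through the critical energy. We use it to prove that every sufficiently large lattice has an independent third-order transition in the ferromagnetic phase and a dependent one in the paramagnetic phase. Their energies converge as $a/L^2+O(L^{-4})$, with an explicit coefficient $a\neq0$. The second-order signal stays in a temperature window of width $1/L$, where all derivatives are governed by one explicit scaling function. Finally, we obtain the density of isolated spins in closed form. Its peak, which has been used as a geometric marker of the independent transition, does not coincide with that transition in the thermodynamic limit.

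## I. Introduction

The square-lattice Ising model has been a testing ground for theories of phase transitions since Onsager found its free energy and Kaufman its partition function on a finite torus [1,2]. Both solutions are canonical. The microcanonical entropy of a finite lattice can be computed by exact algorithms [3], but much less is known about it analytically.

This matters for inflection-point analysis [4], which identifies transitions in finite systems through high derivatives of that entropy. Using exact densities of states up to $L=320$ and an extrapolation, Sitarachu and Bachmann [5] found an independent third-order transition at $T_{\rm ind}\approx2.229$ and a dependent one at $T_{\rm dep}\approx2.567$. Their data indicate that both stay apart from $T_{\rm c}\approx2.269$ as $L\to\infty$. They also associated $T_{\rm ind}$ with a peak in the number of isolated spins.

Further finite-lattice studies appear in Refs. [6,7]. More recently, Wang *et al.* [8] related the third derivative of the entropy to a ratio of canonical cumulants by a formal Laplace argument. They recovered both temperatures numerically from Onsager's solution and attributed the offset of the isolated-spin peak to finite-size rounding.

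These studies do not prove that the finite-lattice signals converge, nor do they give a rate. Convergence of the entropy is not enough, because locating a third-order signal requires a fourth difference, which amplifies errors in the entropy per spin by $L^8$. Near criticality, Laplace's method also needs justification, since the zeros of the partition function approach the real axis.

In this paper we control the differences of all orders, including at the critical energy (Theorem 1). This gives the scaling form of the critical signal (Theorem 2). After showing that the limiting third-order transitions are nondegenerate (Theorem 3), we prove their existence on finite lattices and find their sharp convergence law (Theorem 4). The offset of the isolated-spin peak turns out to survive the thermodynamic limit (Theorem 5).

Several tools come from earlier work. We use the classical saddle-point method [9], the conditioning argument of Dobrushin and Tirozzi [10], and the canonical scaling limit of Ferdinand and Fisher [11]. Microcanonical finite-size scaling was developed phenomenologically in Ref. [12], and a central limit theorem for the critical energy on a cylinder is proved in Ref. [13]. We exclude coincident zeros with Chudnovsky's theorem [14], following an idea that Gun and Oesterlé used for quasimodular forms [15].

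Section II introduces the model and the estimates we need. The transition signals are analyzed in Sec. III and the isolated spins in Sec. IV. Section V summarizes the results and their limits.

## II. Microcanonical analysis and exact partition function of the 2D Ising model

### A. Ising model

We consider $N=L^2$ spins $\sigma_i=\pm1$ on a periodic square lattice, with $J=k_{\rm B}=1$ and

$$E=-\sum_{\langle i,j\rangle}\sigma_i\sigma_j\in-2N+4\mathbb Z. \tag{1}$$

Let $g(E)$ be the density of states and $Z_L(K)$ the partition function at $K=1/T$. Put $f_L=N^{-1}\ln Z_L$ and $f=\lim f_L$. The critical point is given by $\sinh2K_{\rm c}=1$, and its energy per spin is $e_{\rm c}=-\sqrt2$.

To an energy per spin $e$ we assign the value $K$ that solves $f_L'(K)=-e$. The Legendre transform $s_L(e)=f_L(K)+Ke$ satisfies

$$s_L'=K,\qquad s_L''=-1/f_L'',\qquad \partial_e=-(1/f_L'')\,\partial_K. \tag{2}$$

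The limiting entropy $s(e)$ is obtained from $f$ in the same way.

### B. Inflection-point analysis on a finite lattice

The exact entropy per spin, $S_L(e)=N^{-1}\ln g(Ne)$, is defined on a grid of spacing $4/N$. Its derivatives are the central differences

$$\nabla v(e)=\tfrac N4\,[v(e+2/N)-v(e-2/N)]. \tag{3}$$

We write $\beta_L=\nabla S_L$, $\gamma_L=\nabla^2S_L$, and $\delta_L=\nabla^3S_L$.

In the classification of Ref. [4], a negative maximum of $\gamma_L$ signals a second-order transition. A positive local minimum of $\delta_L$ signals an *independent* third-order transition, and a negative local maximum signals a *dependent* one. We locate an extremum of $\delta_L$ at the zero of the linear interpolant of $\nabla^4S_L$.

Throughout, $e$ lies in a fixed compact interval $I\subset(-2,0)$ with $e_{\rm c}$ in its interior, and $L$ is large. Then $K$ stays in a compact subset of $(0,\infty)$. Constants $c,C>0$ and those in $O(\cdot)$ may depend on $I$ and on the order of a derivative, but not on $L$ or $e$. We write $x\asymp y$ for $cy\le x\le Cy$. The relevant scales are

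$$t=K-K_{\rm c},\quad r=|t|+\frac1L,\quad \ell=\ln\Big(2+\frac1r\Big),\quad u=r\ell,\quad \Lambda=Nr^2\ell. \tag{4}$$

Since $r\ge1/L$, we have $\Lambda\ge\ell$ and $\Lambda\ge\ln L$.

### C. Partition function at complex temperatures

Put $m=(\sinh2K)^{1/2}-(\sinh2K)^{-1/2}$, so that $m=2\sqrt2\,t+O(t^2)$. Define $\lambda(\theta)$ by $\cosh\lambda=m^2+2-\cos\theta$. It is positive for $\theta\ne0$, and $\lambda(0)$ has the sign of $t$. Let $\Theta_1$ and $\Theta_0$ be the odd and even multiples of $\pi/L$ in $(-\pi,\pi]$. Kaufman's formula [2] is

$$Z_L=\tfrac12(2\sinh2K)^{N/2}(Z_1+Z_2+Z_3+Z_4). \tag{5}$$

Here $Z_1$ and $Z_2$ are the products over $\Theta_1$ of $2\cosh(L\lambda/2)$ and $2\sinh(L\lambda/2)$, respectively. The terms $Z_3$ and $Z_4$ are the same products over $\Theta_0$. Factorizing the hyperbolic functions gives

$$Z_i^2=\prod_{\boldsymbol\theta}2(m^2+\omega),\qquad \omega=2-\cos\theta_1-\cos\theta_2, \tag{6}$$

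where $\boldsymbol\theta$ runs over $\Theta_1^2$, $\Theta_1\times\Theta_0$, $\Theta_0\times\Theta_1$, and $\Theta_0^2$ for $i=1,2,3,4$. In particular $Z_2=Z_3$. With $\Pi_j=\prod_{\theta\in\Theta_j}\tanh(L\lambda/2)$, we obtain

$$Z_L=\tfrac12(2\sinh2K)^{N/2}Z_1\,\rho,\qquad \rho=1+\Pi_1(2+\Pi_0). \tag{7}$$

For real $K$ we have $|Z_i|\le Z_1$ and $1\le\rho\le4$.

**Lemma 1.** *There is $\varepsilon_0>0$ such that $Z_L(z)\ne0$ on the disk $|z-K|\le\varepsilon_0r$, and the following hold.*

*(a) On this disk $f_L''(z)=(8/\pi)\ln(1/r)+O(1)$. Moreover, $f_L''(K)\asymp\ell$.*

*(b) If $L|t|\ge1$, then on this disk*

$$f_L(z)=f(z)+N^{-1}\ln\nu+O(N^{-1}{\rm e}^{-cL|t|}),$$

*where $\nu=2$ for $t>0$ and $\nu=1$ for $t<0$.*

*(c) For each $\varepsilon>0$ there is $c_\varepsilon>0$ such that*

$$|Z_L(K+i\varphi)|\le Z_L(K)\,{\rm e}^{-c_\varepsilon Nu|\varphi|}\quad\text{for }\varepsilon r\le|\varphi|\le\pi/4.$$

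*Proof.* We begin with the cruder bound

$$|Z_L(K+i\varphi)|\le Z_L(K)\,{\rm e}^{-cN\varphi^2},\qquad|\varphi|\le\pi/4. \tag{8}$$

Choose $cN$ disjoint crosses, each consisting of a site and its four neighbors. Condition on all spins except the centers, which then become independent. A center whose neighbors sum to $h$ contributes the factor $|\cosh((K+i\varphi)h)|/\cosh(Kh)\le1$ to the characteristic function of the energy. For $|h|=2$, this factor is at most ${\rm e}^{-c\varphi^2}$.

Whatever the spins outside a cross are, it has $|h|=2$ with probability at least some $p>0$. The number of such crosses therefore dominates a binomial variable. The characteristic function is thus bounded by $[1-p(1-{\rm e}^{-c\varphi^2})]^{cN}$, which proves Eq. (8). Expanding Eq. (8) at $\varphi=0$ also gives $f_L''(K)\ge c$.

*Absence of zeros.* Let $|z-K|\le\varepsilon r$ with $\varepsilon$ small. Then $m(z)^2-m(K)^2=O(\varepsilon r^2)$. Every nonzero grid vector has $|\boldsymbol\theta|\ge\pi/L$, so

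$$m(z)^2+\omega=[m(K)^2+\omega][1+O(\varepsilon)],\qquad m(K)^2+\omega\asymp r^2+|\boldsymbol\theta|^2.$$

Hence $Z_1\neq0$. Likewise, ${\rm Re}\,\lambda(\theta)\ge c(r+|\theta|)$ for nonzero grid points $\theta$. If $L|t|\ge1$, this holds for all $0<|\theta|\le\pi$, and $|{\rm Re}\,\lambda(0)|\ge cr$. If $L|t|<1$, then $L\lambda(0)$ lies within $O(\varepsilon)$ of the real axis.

In both cases $\Pi_0$, $\Pi_1$, and $\rho$ are analytic and uniformly bounded. By the Schwarz lemma, $|\rho(z)-\rho(K)|\le1/2$ on a disk that is smaller by a fixed factor. There $Z_L\ne0$ and $\ln\rho=O(1)$.

*Part (a).* After halving the disk, Cauchy's estimate gives $N^{-1}(\ln\rho)''=O(1/Nr^2)=O(1)$. From Eq. (6),

$$\frac1N\partial_m^2\ln Z_1=\frac1N\sum_{\boldsymbol\theta}\frac{\omega-m^2}{(m^2+\omega)^2}=\frac1\pi\ln\frac1r+O(1).$$

Indeed, the terms with $|\boldsymbol\theta|\le r$ contribute $O(1)$, and the other terms equal $1/\omega+O(r^2|\boldsymbol\theta|^{-4})$. Also $N^{-1}\partial_m\ln Z_1=O(r\ell)$ and $m'(z)^2=8+O(r)$. The chain rule and the bound $f_L''(K)\ge c$ give (a).

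*Part (b).* Insert $\lambda(\theta_1)=\int\ln[2(m^2+\omega)]\,d\theta_2/2\pi$ into $\ln Z_1$ and sum over $\theta_1$ first. This gives the identity

$$\ln Z_1=N\!\int\!\lambda\,\frac{d\theta}{4\pi}+L\!\int\!\ln(1+{\rm e}^{-L\lambda})\frac{d\theta}{2\pi}+\sum_{\theta\in\Theta_1}\ln(1+{\rm e}^{-L\lambda}).$$

The first term, together with the factor $(2\sinh 2K)^{N/2}$, yields $Nf$. The other two terms are $O({\rm e}^{-cL|t|})$, and $\rho=2\nu+O({\rm e}^{-cL|t|})$. This proves (b).

*Part (c).* Put $R=r+|\varphi|$, and first suppose that $R$ is small. The function $m^2$ has a nondegenerate minimum at $K_{\rm c}$. Therefore $d=m(K+i\varphi)^2-m(K)^2$ satisfies ${\rm Re}\,d\le-c\varphi^2$ and $|d|\le C|\varphi|R$.

With $W=m(K)^2+\omega$, the logarithm of the modulus of a factor in Eq. (6) changes by $\ln|1+d/W|$. For $|\boldsymbol\theta|>R$ we use

$$\ln|1+d/W|\le{\rm Re}\,d/W+|d|^2/(2W^2).$$

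These terms sum to at most $-cN\varphi^2\ln(1/R)+CN\varphi^2$. For $0<|\boldsymbol\theta|\le R$ we use the bound $\ln(1+CR^2/|\boldsymbol\theta|^2)$, whose sum is $O(NR^2)$.

The vector $\boldsymbol\theta=0$ occurs only in $Z_4$. For real $K$ we have $|Z_4|\le Z_1|\tanh(L\lambda(0)/2)|\le CL|m|Z_1$. Thus $Z_4$ with its zero mode removed is at most $CLZ_1$. Restoring that mode at $K+i\varphi$ costs a factor $CLR$ relative to $Z_1$.

Finally, $|\sinh2(K+i\varphi)|\le{\rm e}^{C\varphi^2}\sinh2K$. Since $LR\ge1$, altogether

$$|Z_L(K+i\varphi)|/Z_L(K)\le\exp[-cN\varphi^2\ln(1/R)+CNR^2].$$

For $|\varphi|\ge\varepsilon r$ we have $R\le(1+1/\varepsilon)|\varphi|$. The negative term therefore dominates when $R$ is below some $R_0(\varepsilon)$. For $R\ge R_0(\varepsilon)$ we use Eq. (8). In both cases the exponent is at most $-c_\varepsilon N|\varphi|R\ln(2+1/R)$. The function $R\ln(2+1/R)$ is increasing, so it is at least $u$. ∎

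## III. Transition signals from microcanonical analysis

### A. Entropy differences of all orders

**Theorem 1.** *For every $k\ge1$, uniformly over the grid points in $I$,*

$$g(Ne)=4\sqrt{\frac{|s_L''(e)|}{2\pi N}}\;{\rm e}^{Ns_L(e)}\,[1+O(N^{-1}u^{-2})], \tag{9}$$

$$\nabla^kS_L=\partial_e^k\Big[s_L+\frac{\ln|s_L''|}{2N}\Big]+O(N^{-2}u^{-k-2}). \tag{10}$$

*In particular,*

$$\beta_L=K+O\Big(\frac r{\Lambda\ell}\Big),\qquad-\frac1{\gamma_L}=f_L''(K)+O\Big(\frac1\Lambda\Big), \tag{11}$$

$$\nabla^kS_L=(-1)^k\frac{f_L^{(k)}(K)}{f_L''(K)^k}+O(r^{2-k}\ell^{-k-1})\qquad(k\ge3). \tag{12}$$

Equation (11) shows that the microcanonical and canonical specific heats differ by $O(1/\ln L)$, even where both diverge.

*Proof.* The idea is to interpolate $g$ by an entire function and to prove Eq. (9) at complex energies. Cauchy's estimates then control all differences.

Fix $K$, put $e_0=-f_L'(K)$ and $b=f_L''(K)\asymp\ell$, and define

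$$G(e)=\frac2\pi\int_{-\pi/4}^{\pi/4}Z_L(K+i\varphi)\,{\rm e}^{N(K+i\varphi)e}\,d\varphi. \tag{13}$$

By Eq. (1), $G(e)=g(Ne)$ on the energy grid.

Lemma 1(a) and Cauchy's estimates give $f_L^{(j)}=O(r^{2-j})$ for $j\ge3$ on half the disk of that lemma. We can thus fix a small $\varepsilon$ such that $|f_L''-b|\le b/10$ for $|z-K|\le2\varepsilon r$.

Now let $e$ be complex with $|e-e_0|\le\eta u$, where the constant $\eta$ is small compared with $\varepsilon$ and $c_\varepsilon$. The function $\Phi(z)=f_L(z)+ze$ has a unique saddle point $z_e$ in that disk, and $|z_e-K|\le C\eta r$. The value $\Phi(z_e)$ is the analytic continuation of $s_L(e)$.

Replace the part $|\varphi|\le\varepsilon r$ of the contour by the segment $z_e+iy$, $|y|\le\varepsilon r$, and two straight connecting pieces. On the connecting pieces, ${\rm Re}\,N[\Phi(z)-\Phi(z_e)]\le-c\Lambda$.

On the outer part $|\varphi|\ge\varepsilon r$, Lemma 1(c) bounds the integrand by

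$$|{\rm e}^{Ns_L(e)}|\exp[C\eta^2\Lambda-(c_\varepsilon-\eta)Nu|\varphi|].$$

The outer part and the connecting pieces together therefore contribute $O(r{\rm e}^{-c\Lambda}|{\rm e}^{Ns_L}|)$.

On the central segment,

$$N\Phi=Ns_L-\tfrac12Nf_L''(z_e)y^2+x,\qquad x=-\tfrac i6Nf_L'''(z_e)y^3+O(Ny^4/r^2).$$

Here $|x|\le Nby^2/10$ and $x=O(N|y|^3/r)$. Use ${\rm e}^x=1+x+O(|x|^2{\rm e}^{|x|})$. The cubic term integrates to zero. Relative to the Gaussian integral, the remaining terms are

$$O\big(Nr^{-2}(Nb)^{-2}+N^2r^{-2}(Nb)^{-3}\big)=O(N^{-1}u^{-2}).$$

The Gaussian tails and the other contour pieces give the relative error $O(\sqrt\Lambda\,{\rm e}^{-c\Lambda})$. This is also $O(N^{-1}u^{-2})$, because $Nu^2=\Lambda\ell\le\Lambda^2$.

Thus Eq. (9) holds for $G$ on the whole disk $|e-e_0|\le\eta u$, with $|s_L''|$ read as $-s_L''$. Since $Nu^2\to\infty$ uniformly, $v=N^{-1}\ln G$ is analytic there, and

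$$v=s_L+\frac{\ln(-s_L'')}{2N}+{\rm const}+O(N^{-2}u^{-2}).$$

Over this disk $f_L''(z_e)$ varies by $O(1)$. Hence $s_L''$ varies by $O(\ell^{-2})$ and $\ln(-s_L'')$ by $O(\ell^{-1})$. On half the disk, Cauchy's estimates give

$$s_L^{(j)}=O(r^2u^{-j})\ \ (j\ge3),\qquad\partial_e^j\ln(-s_L'')=O(\ell^{-1}u^{-j})\ \ (j\ge1). \tag{14}$$

They also bound the $k$th derivative of the remainder by $O(N^{-2}u^{-k-2})$.

Because $Nu\to\infty$, the points needed for $\nabla^kS_L(e_0)$ lie in the half disk. Taylor's theorem gives $\nabla^kv=v^{(k)}+O(N^{-2}\sup|v^{(k+2)}|)$. Together with Eq. (14), this proves Eq. (10).

It follows that $\nabla^kS_L=s_L^{(k)}+O(N^{-1}\ell^{-1}u^{-k})$. For $k=1,2$ this is Eq. (11). For $k\ge3$, repeated use of Eq. (2) gives the first term of Eq. (12). Every other term has the same order $r^{2-k}$ in its numerator and at least one more power of $1/f_L''$. ∎

### B. Second-order transition

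Write $K=K_{\rm c}+\tau/L$. Put $h_0=\tanh2\tau$, and $h_j=\tanh\big(\tfrac12\sqrt{16\tau^2+\pi^2j^2}\big)$ for integers $j\ne0$. Define

$$F(\tau)=\frac12\sum_{\mathbf n\in(\mathbb Z+\frac12)^2}\Big[\ln\Big(1+\frac{4\tau^2}{\pi^2|\mathbf n|^2}\Big)-\frac{4\tau^2}{\pi^2|\mathbf n|^2}\Big]+\ln\Big[1+\prod_{j\ \rm odd}h_j\Big(2+\prod_{j\ \rm even}h_j\Big)\Big]. \tag{15}$$

Up to normalization and an additive constant, $F''$ is the canonical specific-heat scaling function of Ref. [11].

**Theorem 2.** *Let $b_L=f_L''(K_{\rm c})=(8/\pi)\ln L+O(1)$. Locally uniformly in $\tau$,*

$$-\frac1{\gamma_L}-b_L\to F''(\tau)-F''(0),\qquad b_L^kL^{2-k}\nabla^kS_L\to(-1)^kF^{(k)}(\tau)\quad(k\ge3). \tag{16}$$

*The maximum of $\gamma_L$ on $I$ equals $-\pi/(8\ln L)+O(1/\ln^2L)$. At this maximum, $L(\beta_L-K_{\rm c})$ stays bounded, and all its limit points maximize $F''$.*

*Proof.* For bounded $\tau$ we have $Lm\to2\sqrt2\,\tau$. At $\boldsymbol\theta=2\pi\mathbf n/L$ we have $N\omega\to2\pi^2|\mathbf n|^2$.

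Differentiate the logarithm of Eq. (7) three times in $\tau$. The prefactor and the higher derivatives of $m$ contribute $O(L^{-1}\ln L)$. The remaining terms of $\ln Z_1$ are bounded by $C|\mathbf n|^{-4}$. The factors in $\Pi_0$ and $\Pi_1$ tend to $h_j$ and differ from 1 by $O({\rm e}^{-c|j|})$.

Dominated convergence gives $L^{-1}f_L'''\to F'''$ on the complex disks of Lemma 1. Hence the higher derivatives converge too, and $f_L''-b_L\to F''(\tau)-F''(0)$. Equations (11) and (12) now give Eq. (16).

On all of $I$, Lemma 1(a) and Eq. (11) give

$$-1/\gamma_L=(8/\pi)[\ln L-\ln(1+|\tau|)]+O(1).$$

This fixes the height of the maximum and confines it to bounded $\tau$. There $L(\beta_L-K_{\rm c})=\tau+O(1/\ln^2L)$, so the last claim follows from Eq. (16). ∎

### C. Third-order transitions in the thermodynamic limit

Let $w=\coth2K$ and $q=2/w^2-1$. Then $0<q<1$ in the ferromagnetic phase and $-1<q<0$ in the paramagnetic phase. Let $X$ and $Y$ be $2/\pi$ times the complete elliptic integrals of the first and second kind, with squared modulus $\kappa^2=1-q^2$.

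Onsager's result [1] reads $f'=w(1+qX)$. With $D=d/dK$, the standard differentiation rules are

$$Dw=2(1-w^2),\quad Dq=2w(1-q^2),\quad DX=2w(qX-Y/q),\quad DY=2wq(X-Y). \tag{17}$$

They give $f''=w^2A_2$, $f'''=2w^3(1-q)A_3$, and $f''''=2w^4(1-q)A_4$, where

$$\begin{aligned}A_2&=(2-q+q^2)X-2Y-(1-q),\\A_3&=-(3-2q)X-(2/q-1)Y+2,\\A_4&=(15-17q+2q^2)X+(4/q^2+16/q-11-q)Y-2(5-q).\end{aligned} \tag{18}$$

By Eq. (2), $s'''=-f'''/f''^3$ and $s''''=Q/f''^5$, with

$$Q=f''f''''-3f'''^2=2w^6(1-q)\,[A_2A_4-6(1-q)A_3^2]. \tag{19}$$

As $t\to0$, $X$ diverges logarithmically and $Y\to2/\pi$. Thus $f'''\sim-8/(\pi t)$ and $f''''\sim8/(\pi t^2)$. In particular, $Q>0$ near $K_{\rm c}$, and $s''''$ has finitely many zeros in $I$.

**Theorem 3.** *(i) The function $s'''$ has a positive local minimum in the ferromagnetic phase and a negative local maximum in the paramagnetic phase.*

*(ii) At every zero of $s''''$ in $(-2,0)\setminus\{e_{\rm c}\}$, the quantities $s'''$, $s^{(5)}$, and $\partial_e^4\ln|s''|$ are nonzero, and ${\rm e}^{4K}$ is transcendental.*

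Part (i) was found numerically in Refs. [5,8]. We verify it because it is needed below.

*Proof of (i).* For $q>0$, the bounds $X\ge1$ and $Y\ge q$ give $A_3\le-3(1-q)<0$. Hence $s'''>0$. It diverges as $e\uparrow e_{\rm c}$. It is also unbounded as $e\downarrow-2$, since otherwise $s'=K$ would remain bounded. It therefore has an interior local minimum.

At $q=-1/3$, three steps of the arithmetic-geometric mean give $X=1.6098$ and $Y=0.7090$, each within $10^{-4}$. Then

$$0<A_2=\tfrac{22}9X-2Y-\tfrac43<1.19,\qquad A_3=-\tfrac{11}3X+7Y+2>1.05,$$

$$A_4=\tfrac{188}9X-\tfrac{68}3Y-\tfrac{32}3<6.9.$$

Thus $A_2A_4<8.22<8A_3^2$, so $Q<0$ at this point. As the energy increases from $e_{\rm c}$, $s''''$ must change from positive to negative at some $q\in(-1/3,0)$. This is a local maximum of $s'''$. On $[-1/3,0)$,

$$DA_3=2w[-2qX+(2/q^2+3/q-2-q)Y]>0.$$

Hence $A_3>0$ there, and the maximum is negative. ∎

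For part (ii), we treat $X$ and $Y$ as indeterminates. Equation (17) then makes $D$ a derivation of the ring $\mathbb Q(w)[X,Y]$.

**Lemma 2.** *Suppose $Q$ vanishes at $K_*\ne K_{\rm c}$. Then $w_*=\coth 2K_*$ is transcendental. Every $P\in\mathbb Q(w)[X,Y]$ that vanishes at $K_*$ is divisible by $Q$.*

*Proof.* Chudnovsky's theorem [14] concerns a Weierstrass function with invariants $g_2,g_3$, a nonzero period $\omega_1$, and the corresponding quasiperiod $\eta_1$. It states that at least two of $g_2$, $g_3$, $\omega_1/\pi$, $\eta_1/\omega_1$ are algebraically independent.

In the Jacobi normalization, $g_2,g_3\in\mathbb Q(\kappa^2)$, $\omega_1=\pi X$, and $\eta_1=\pi[Y-(2-\kappa^2)X/3]$. Hence $\mathbb Q(w_*,X_*,Y_*)$ has transcendence degree at least two.

The polynomial $Q(w_*;X,Y)$ is not identically zero. Otherwise $A_3$ would be proportional to $A_2$. But the determinant formed from their $Y$ coefficients and constant terms is $-(q^2+q+2)/q\neq0$. If $w_*$ were algebraic, $Q=0$ would thus be a nontrivial relation between the algebraically independent numbers $X_*$ and $Y_*$. So $w_*$ is transcendental, and $\mathbb Q(w_*)\cong\mathbb Q(w)$.

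The $3\times3$ determinant of the coefficients in Eq. (18) is $-4/q^2+O(1/q)$. The forms $A_2,A_3,A_4$ are therefore linearly independent over $\mathbb Q(w)$. Consequently $Q$ is a nondegenerate conic and is irreducible.

If $Q$ did not divide $P$, the two would be coprime. Their resultants would then make both $X_*$ and $Y_*$ algebraic over $\mathbb Q(w_*)$. The transcendence degree would be one, a contradiction. ∎

*Proof of Theorem 3(ii).* Since ${\rm e}^{4K}=(w+1)/(w-1)$, transcendence follows from Lemma 2.

To test divisibility, expand all coefficients in Laurent series in $t$, keeping $X$ and $Y$ as indeterminates. If $Q$ divides $P$, then the leading coefficient of $Q$ divides that of $P$.

Put $U=4X-4Y-2$ and $V=4Y$. We have $f''=U+O(t)$, $DX=-Y/t+O(1)$, and $DY=O(t)$. To leading order, $\partial_e=-D/f''$ thus acts as

$$t^{-j}p(U,V)\mapsto t^{-j-1}U^{-1}(j+V\partial_U)\,p.$$

Starting from $s''=-1/f''$, we obtain the leading terms

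$$\begin{aligned}s'''&\simeq t^{-1}V/U^3,\\s''''&\simeq t^{-2}V(U-3V)/U^5,\\s^{(5)}&\simeq t^{-3}V(2U^2-10UV+15V^2)/U^7,\\\partial_e^4\ln|s''|&\simeq-t^{-4}V(6U^3-29U^2V+59UV^2-48V^3)/U^8.\end{aligned} \tag{20}$$

The leading coefficient of $Q$ is $V(U-3V)$. At $U=3V$, the numerators in the first, third, and fourth lines equal $V$, $3V^3$, and $30V^4$. None is divisible by $U-3V$.

Each of these three quantities is an element of $\mathbb Q(w)[X,Y]$ divided by a power of $f''$. By Lemma 2, none of them vanishes at a zero of $Q$. ∎

### D. Third-order transitions on finite lattices

Assume that $s''''\ne0$ at the endpoints of $I$, and let $e_1,\dots,e_p$ be its zeros in $I$.

**Theorem 4.** *There is $\tau_0$ such that, for all sufficiently large $L$, $\delta_L$ has exactly $p$ local extrema in the interior of $I$ outside the window $|K-K_{\rm c}|\le\tau_0/L$. The $j$th has the same type and sign as the extremum of $s'''$ at $e_j$. It is located at*

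$$e_j(L)=e_j+\frac{a_j}{L^2}+O(L^{-4}),\qquad a_j=-\frac{\partial_e^4\ln|s''|}{2s^{(5)}}\bigg|_{e_j}\neq0. \tag{21}$$

*Its temperature $1/\beta_L$ converges to $1/s'(e_j)\ne T_{\rm c}$ with error $O(L^{-2})$.*

*In particular, every sufficiently large lattice has an independent third-order transition in the ferromagnetic phase and a dependent one in the paramagnetic phase. Both stay a positive distance from the critical point.*

*Proof.* First let $\tau_0/L\le|t|\le t_0$. Lemma 1(b) and Cauchy's estimate give $f_L''''=f''''+O(N^{-1}t^{-4})$. For large $\tau_0$ and small $t_0$, this is at least $cr^{-2}$. Equation (12) then yields

$$\nabla^4S_L\ge cr^{-2}\ell^{-4}-Cr^{-2}\ell^{-5}.$$

The right-hand side is positive after a further decrease of $t_0$. So this region contains no extremum of $\delta_L$. We also take $t_0$ so small that it contains none of the $e_j$.

For $|t|\ge t_0$, Lemma 1(b) holds on disks of fixed radius. The derivatives of $s_L$ and $s$ therefore differ by $O({\rm e}^{-cL})$, and Eq. (10) becomes

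$$\nabla^kS_L=s^{(k)}+\frac1{2N}\,\partial_e^k\ln|s''|+O(N^{-2}). \tag{22}$$

Outside small fixed neighborhoods of the $e_j$, $\nabla^4S_L$ has the sign of $s''''$. Inside such a neighborhood, $\nabla^5S_L$ has the sign of $s^{(5)}(e_j)$, which is nonzero by Theorem 3. Thus $\nabla^4S_L$ is strictly monotonic there and changes sign exactly once.

Linear interpolation adds an error $O(N^{-2})$. Expanding Eq. (22) for $k=4$ about $e_j$ gives Eq. (21), and Theorem 3(ii) shows that $a_j\ne0$. The cases $k=3$ and $k=1$ give the sign of $\delta_L$ and the temperature. For the last assertion, choose $I$ to contain the two extrema of Theorem 3(i). ∎

Equation (22) holds at every order. The same argument therefore attaches exactly one extremum of $\nabla^kS_L$, at distance $O(L^{-2})$, to each simple noncritical zero of $s^{(k+1)}$.

## IV. Analysis of single-spin clusters

Let $n_1$ be the probability, in the thermodynamic limit, that a spin is opposite to all four of its neighbors.

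**Theorem 5.** *The density of isolated spins is*

$$n_1=\frac{w^4{\rm e}^{-4K}}{32}\,\big[q(1-q)+2(1-q)Y-Y^2+2qXY-q^3X^2\big]. \tag{23}$$

*It has a local maximum in the ferromagnetic phase. However, $dn_1/dT\ne0$ at every third-order transition of the limiting entropy.*

*Proof.* Let $h$ be the sum of the neighbors of $\sigma_0$, and let $p_j$ be the probability that $|h|=j$. Write $C_{ij}=\langle\sigma_{(0,0)}\sigma_{(i,j)}\rangle$. The conditional mean of $\sigma_0$ given its neighbors is $\tanh Kh$. Hence

$$16p_4+4p_2=\langle h^2\rangle=4+8C_{11}+4C_{20},$$

$$4p_4\tanh4K+2p_2\tanh2K=\langle\sigma_0h\rangle=4C_{10},$$

and $n_1=p_4(1-\tanh4K)/2$. Solving these equations gives

$$n_1=\tfrac18(w-1)^2(1+2C_{11}+C_{20}-2wC_{10}).$$

In our notation, the classical short-range correlations [16] are

$$C_{10}=\frac w2(1+qX),\quad C_{11}=\frac{w^2}2(Y+qX),\quad C_{20}=\frac{w^2}2-\frac{Y^2-2qXY+q^3X^2}{1-q^2}. \tag{24}$$

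Substitution gives Eq. (23). Since ${\rm e}^{-4K}=(w-1)/(w+1)$, $n_1$ belongs to $\mathbb Q(w)[X,Y]$. Differentiating with Eq. (17) and expanding the coefficients in $t$, we find

$$Dn_1=\frac{3\sqrt2-4}4\,\big[1-2Y+2XY-2Y^2-(2+\sqrt2)(2Y-Y^2)\big]+O(t), \tag{25}$$

where $O(t)$ refers to the coefficients of a polynomial in $X$ and $Y$.

As $K\downarrow K_{\rm c}$, the term $2XY$ diverges logarithmically, so $Dn_1\to+\infty$. Since $n_1\to0$ as $K\to\infty$, it has a maximum at some finite $K>K_{\rm c}$.

The bracket in Eq. (25) has constant term 1, so it is not divisible by $Y$. The leading coefficient $V(U-3V)$ of $Q$ is divisible by $Y$. Therefore $Q$ does not divide $Dn_1$, and by Lemma 2 they have no common zero. ∎

The two features are nevertheless very close. Evaluating the closed forms by hand puts a zero of $Q$ at $q\approx0.0218$, or $T\approx2.230$. A zero of $Dn_1$ lies at $q\approx0.0199$, or $T\approx2.233$. These values are for orientation and are not used in any proof. The small gap explains why the isolated-spin peak appears to track the transition in simulations.

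## V. Summary

We have obtained asymptotics for all finite differences of the exact microcanonical entropy of the periodic Ising lattice, uniformly through the critical energy. They turn the finite-size evidence of Ref. [5] into a theorem. Both kinds of third-order transition occur on every sufficiently large lattice, and their energies converge at the sharp rate $L^{-2}$ with the coefficient in Eq. (21). The critical signal stays within $O(1/L)$ of $T_{\rm c}$ and follows the scaling function in Eq. (15).

The geometric interpretation needs a correction. The density of isolated spins peaks close to the independent transition, but the two temperatures remain distinct on the infinite lattice.

Some questions are not settled here. We have not counted the zeros of $s''''$, and Theorems 3–5 apply to each of them. Inside the critical window, Theorem 2 reduces the shape of $\delta_L$ to that of $F'''$, whose extrema we have not counted either. The lattice size beyond which Theorem 4 holds is not explicit. Finally, the mean cluster size associated with the dependent transition in Ref. [5] is nonlocal, and our argument does not cover it.
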